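\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\vol}{\operatorname{vol}}

\title{On Sums, Products and Small Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A solvable system of equations $x_i=1$, $x_i+x_j=x_k$, $x_ix_j=x_k$ in $n$ real or complex unknowns has a solution of size at most doubly exponential in $n$. Repeated squaring shows that size $2^{2^{n-2}}$ may be needed, and Tyszka conjectured in 2007 that this size always suffices. We prove the conjecture over the complex numbers, together with his conjectured bounds for systems with finitely many complex solutions. Over the real numbers we prove it up to a factor $16n^2$ in the exponent.
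\end{abstract}

\maketitle

\section{Introduction}

By naming intermediate results, any system of polynomial equations with integer coefficients can be written as a subset of
$$
E_n=\{x_i=1,\;\; x_i+x_j=x_k,\;\; x_ix_j=x_k \;:\; 1\le i,j,k\le n\}
$$
for some $n$. A basic fact of effective algebraic geometry is that such a system, if it can be solved at all, can be solved in a box which depends only on $n$.

\begin{theorem}[see Grigoriev and Vorobjov \cite{GV}]
There is a constant $c$ such that every system $S\subseteq E_n$ with a real (complex) solution has a real (complex) solution with $|x_i|\le 2^{2^{cn}}$ for all $i$.
\end{theorem}

Many explicit estimates of this kind are available. Over $\R$, the bounds of Basu and Roy \cite{BR} and of Jeronimo, Perrucci and Tsigaridas \cite{JPT} have, for quadratic equations, a logarithm of order $4^n$ times a polynomial in $n$. Over $\C$, the arithmetic B\'ezout inequality replaces $4^n$ by $2^n$, again with a polynomial factor, see Krick, Pardo and Sombra \cite{KPS}. Refinements for isolated solutions in terms of Newton polytopes are due to Maillot \cite{Maillot}, to Emiris, Mourrain and Tsigaridas \cite{EMT} and to Mart\'{\i}nez and Sombra \cite{MS}.

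Tyszka \cite{T1,T2} proposed an exact answer. For $F=\R$ or $F=\C$, let $r_F(n)$ be the least number $r$ such that every system $S\subseteq E_n$ which is solvable over $F$ has a solution in $F^n$ with $\max_i|x_i|\le r$.

\begin{conjecture}[Tyszka]\label{conj:main}
For $n\ge 2$, and for both $F=\C$ and $F=\R$,
$$
r_F(n)=2^{2^{n-2}}.
$$
\end{conjecture}

He verified this for $n\le 4$, and he conjectured further that every solution of least Euclidean norm obeys the bound \cite{T2}. The companion conjecture for systems without products, where the bound is $2^{n-1}$, has been settled, see Cipu \cite{Cipu} and Freitas, Friedland and Porta \cite{FFP}.

Our main result is the complex case of Conjecture \ref{conj:main}, in its stronger form.

\begin{theorem}\label{thm:main}
Let $n\ge 2$ and let $S\subseteq E_n$ be solvable over $\C$. Every complex solution $y$ of $S$ of least Euclidean norm satisfies $\max_i|y_i|\le 2^{2^{n-2}}$. Moreover,
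$$
r_\C(n)=2^{2^{n-2}}.
$$
\end{theorem}

The proof rests on a sharp bound for isolated solutions. We denote by $M(\alpha)$ the Mahler measure of the minimal polynomial over $\Z$ of an algebraic number $\alpha$, so that $|\alpha|\le M(\alpha)$.

\begin{theorem}\label{thm:isolated}
Let $S\subseteq E_n$, and let $N$ be the number of indices $i$ for which the equation $x_i=1$ is not in $S$. Every isolated complex solution $\xi$ of $S$ satisfies
$$
M(\xi_i)\le 2^{2^{N-1}},\qquad 1\le i\le n.
$$
\end{theorem}

In particular, if $S$ has finitely many complex solutions, then all their coordinates are at most $2^{2^{n-1}}$ in absolute value, and at most $2^{2^{n-2}}$ if $S$ contains the equation $x_1=1$. These are Conjectures 5d and 5c of \cite{T2}, and both bounds are attained for $n\ge 2$.

Over $\R$ we do not reach the exact value in Conjecture \ref{conj:main}. We do replace the $4^n$ of the general estimates by the correct exponential order.

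\begin{theorem}\label{thm:real}
For $n\ge 2$,
$$
2^{n-2}\le \log_2 r_\R(n)\le 16n^2\cdot 2^{n-2}.
$$
\end{theorem}

The three proofs start in the same way. The multiplicative equations confine a solution to a coset of a torus. Each independent equation at most doubles the volume of the associated polytope, so a coset of dimension $e$ has volume at most $2^{N-e}$. It remains to show that the additive equations cost no more than the factor $2^e$ which has been saved. For isolated solutions and large $e$ there is ample room, and the exact constant is decided in dimensions one, two and three.

Section \ref{sec:prelim} fixes notation and proves the volume bound. Section \ref{sec:tools} states the two results on heights that we quote, and Section \ref{sec:lb} recalls the extremal examples. The lemmas on isolated solutions and on real solutions occupy Sections \ref{sec:isolated} and \ref{sec:real}. They are combined in Section \ref{sec:proof}, and Section \ref{sec:final} discusses what is left open.

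\section{Notation and preliminary results}\label{sec:prelim}

We write $h$ for the absolute logarithmic Weil height, see \cite[Chapter 1]{BG}. For algebraic numbers $\alpha,\beta$ we have
$$
\log M(\alpha)=[\Q(\alpha):\Q]\,h(\alpha),\qquad h(\alpha\beta)\le h(\alpha)+h(\beta),
$$
and $h(\alpha^k)=|k|\,h(\alpha)$ for $\alpha\ne 0$ and $k\in\Z$. A root of unity has height $0$, and a sum of two roots of unity has height at most $\log 2$.

For an algebraic point $\xi=(\xi_1,\ldots,\xi_r)$ we put $h(\xi)=h(1:\xi_1:\cdots:\xi_r)$. Then
\begin{equation}\label{eq:Mh}
\log M(\xi_i)\le [\Q(\xi):\Q]\,h(\xi).
\end{equation}
The finite places contribute nonnegative amounts to $h(\xi)$. Hence some Galois conjugate $\xi'$ of $\xi$ satisfies
\begin{equation}\label{eq:conj}
\max_i|\xi'_i|\le \exp h(\xi).
\end{equation}

For a nonzero Laurent polynomial $R$ in one variable, $m(R)$ is the mean of $\log|R|$ on the unit circle. For any polynomial $Q$, $\|Q\|_1$ is the sum of the absolute values of its coefficients.

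\begin{lemma}\label{lem:norm}
Let $K$ be a number field and let $R\ne 0$ be a Laurent polynomial whose coefficients are algebraic integers of $K$. If $\alpha\neq 0$ is a root of $R$, then
$$
[K(\alpha):\Q]\,h(\alpha)\le \sum_{\sigma:K\to\C} m(R^\sigma).
$$
\end{lemma}

\begin{proof}
The product $\prod_\sigma R^\sigma$ has integer coefficients. It is divisible by the norm of the minimal polynomial of $\alpha$ over $K$, which is the power with exponent $[K(\alpha):\Q(\alpha)]$ of the minimal polynomial over $\Q$. The claim follows from Gauss's lemma, since $m$ is additive on products and nonnegative on nonzero integer polynomials.
\end{proof}

For a finite set $A\subset\Z^e$ we call
$$
\delta(A)=e!\,\vol(\operatorname{conv}A)
$$
the {\it volume} of $A$, with $\delta(A)=1$ if $e=0$. Mixed volumes are normalized so that $e$ copies of $\operatorname{conv}A$ have mixed volume $\delta(A)$. The mixed volume of $e$ segments is the absolute value of the determinant of their directions. By monotonicity,
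\begin{equation}\label{eq:det}
|\det(b_1,\ldots,b_e)|\le\delta(A)\qquad\text{for all } b_1,\ldots,b_e\in A-A.
\end{equation}

The next lemma bounds the volume in terms of the rank of a set of relations. For additive relations among integers this point of view goes back to Konyagin and Lev \cite{KL}.

\begin{lemma}\label{lem:torus}
Let $Y\subseteq(\C^*)^r$ be defined by equations $x_i=\omega_i$ for all but $N$ of the coordinates, where the $\omega_i$ are roots of unity, and by equalities between monomials of degree at most two. Every irreducible component $T$ of $Y$ can be written as
\begin{equation}\label{eq:param}
T=\{(\zeta_1t^{a_1},\ldots,\zeta_rt^{a_r}):\ t\in(\C^*)^e\},
\end{equation}
where the $\zeta_i$ are roots of unity and the $a_i$ generate $\Z^e$, in such a way that the following holds. Put
$$
A=\{0,a_1,\ldots,a_r\},\quad \delta=\delta(A),\quad K=\Q(\zeta_1,\ldots,\zeta_r),\quad \kappa=[K:\Q].
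$$
\begin{enumerate}
\item[(i)] $T$ has $\kappa$ Galois conjugates, and a point $x\in T$ with parameter $t$ satisfies $\Q(x)=K(t)$.
\item[(ii)] $T$ has degree $\delta$, and $\delta\le 2^{N-e}$.
\item[(iii)] If all $\omega_i=1$, then $\kappa\delta\le 2^{N-e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write each equation as $x^c=\omega$ with $c\in\Z^r$, and let $r-e$ be the rank of the vectors $c$. After an invertible monomial change of coordinates, they generate a subgroup of finite index in $\{0\}\times\Z^{r-e}$. In these coordinates $T=(\C^*)^e\times\{\zeta'\}$, where $\zeta'$ is a vector of roots of unity. Changing back gives \eqref{eq:param} with $K=\Q(\zeta')$, and (i) follows.

The degree of $T$ is $\delta$ by Kushnirenko's theorem. Choose $N-e$ of the monomial equalities whose vectors $c$ are independent modulo the unit vectors of the fixed coordinates. In the $N$--dimensional space of the other coordinates, they cut out a subvariety of the torus of pure dimension $e$ which contains $Y$. By B\'ezout's inequality, the degrees of the components of $Y$ add up to at most $2^{N-e}$. This gives (ii). If all $\omega_i=1$, then every conjugate of $T$ is a component of $Y$, which gives (iii).
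\end{proof}

\section{Canonical heights and resultants}\label{sec:tools}

We use the canonical height $\hat h$ of cycles in $\PP^r$ defined over $\Q$. It is the height attached to the metric $|L(x)|/\max_i|x_i|$ on linear forms $L$. The following properties are standard, see Maillot \cite{Maillot} and Burgos Gil, Philippon and Sombra \cite{BPS}. We embed $(\C^*)^r$ in $\PP^r$ by setting $x_0=1$.

\begin{theorem}\label{thm:height}
The height $\hat h$ is additive, and it is nonnegative on effective cycles. Moreover:
\begin{enumerate}
\item[(i)] The Galois orbit of a point $\xi$ has height $[\Q(\xi):\Q]\,h(\xi)$.
\item[(ii)] Every $\Q$--irreducible variety $Z$ of positive dimension carries a positive measure $\mu_Z$ on $Z(\C)$, of total mass $\deg Z$, such that
$$
\hat h(Z\cdot\operatorname{div}L)\le \hat h(Z)+\int\log\frac{|L(x)|}{\max_i|x_i|}\,d\mu_Z
$$
for every linear form $L$ with integer coefficients which does not vanish identically on $Z$.
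\item[(iii)] Let $Z$ be the union of the closures of the conjugates of a coset $T$ as in \eqref{eq:param}. Then $\hat h(Z)=0$, and $\mu_Z$ is the sum, over the conjugates $T'$, of $\deg T$ times the Haar probability measure on $\{x\in T':|x_1|=\cdots=|x_r|=1\}$.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) together bound the height of a hyperplane section of a coset by a Mahler measure. This relation is due to Maillot, see also Gualdi \cite{Gualdi}.

For real solutions we need the bound of Sombra \cite{Sombra} on the coefficients of the sparse resultant.

\begin{theorem}[Sombra]\label{thm:sombra}
Let $A_0,\ldots,A_d\subset\Z^d$ be finite, and let $D_i$ be the mixed volume of the convex hulls of the sets $A_j$ with $j\ne i$. Assume that all $D_i$ are positive. The systems of Laurent polynomials supported in $A_0,\ldots,A_d$ which have a common zero in $(\C^*)^d$ are dense in an irreducible hypersurface. Its primitive integer equation $\Res$ is homogeneous of degree at most $D_i$ in the coefficients of the $i$th polynomial, and its coefficients have absolute value at most $\prod_i|A_i|^{D_i}$.
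\end{theorem}

The resultant has at most $\prod_i|A_i|^{D_i}$ monomials, so that
\begin{equation}\label{eq:reslength}
\|\Res\|_1\le\prod_i|A_i|^{2D_i}.
\end{equation}

\section{A lower bound for the size}\label{sec:lb}

The extremal systems are those of Tyszka \cite{T1,T2}. For $n\ge 2$, consider the chain
$$
x_1=1,\qquad x_1+x_1=x_2,\qquad x_ix_i=x_{i+1}\quad(2\le i<n).
$$
Its only solution has $x_n=2^{2^{n-2}}$. Therefore
\begin{equation}\label{eq:lb}
r_\C(n)\ge 2^{2^{n-2}}\qquad\text{and}\qquad r_\R(n)\ge 2^{2^{n-2}},
\end{equation}
and Theorem \ref{thm:isolated} is sharp for $N=n-1$.

If the first equation is replaced by $x_1x_1=x_2$, then there are exactly two solutions. The nonzero one has $x_1=2$ and $x_n=2^{2^{n-1}}$. Thus Theorem \ref{thm:isolated} is also sharp for $N=n$.

\section{Isolated solutions}\label{sec:isolated}

An {\it extended system} is a subset of $E_n$ together with some equations $x_i=\omega_i$, where the $\omega_i$ are roots of unity. An unknown is {\it fixed} if it occurs in such an equation, the equation $x_i=1$ included. Throughout this section $\xi$ is an isolated complex solution of an extended system in which $N$ unknowns are not fixed. The point $\xi$ is algebraic.

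We substitute $0$ for every unknown which vanishes at $\xi$ and discard these coordinates. Then $\xi\in(\C^*)^r$ for some $r$, and $\xi$ is still isolated. Each multiplicative equation either becomes $0=0$ or is unchanged. Let $T$ be the component through $\xi$ of the subvariety of $(\C^*)^r$ defined by the multiplicative equations and the equations $x_i=\omega_i$. We use the notation $e,A,\delta,K,\kappa$ of Lemma \ref{lem:torus}, and we write $\tau$ for the parameter of $\xi$. Discarding coordinates does not increase $N$, so the bounds of that lemma hold.

An additive equation is a linear form $L$ with integer coefficients and $\|L\|_1\le 3$. Its restriction to $T$ is a sum of at most three monomials in $t$, each with a root of unity as its coefficient, and it vanishes at $\tau$. After collecting terms, a nonzero restriction is therefore of one of two kinds:
\begin{enumerate}
\item[(a)] a {\it trinomial}, with three distinct exponents in $A$ and roots of unity as coefficients;
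\item[(b)] a {\it binomial}, with two distinct exponents in $A$, where one coefficient is a root of unity and the other is a root of unity or a sum of two.
\end{enumerate}
The coefficients are algebraic integers of $K$. Under any embedding of $K$, the sum of the squares of their absolute values is $3$ in case (a) and at most $5$ in case (b). The point $\tau$ is an isolated common zero of these trinomials and binomials.

We begin with a bound which holds in every dimension. The system may be overdetermined, so we cut $T$ by one equation at a time.

\begin{lemma}\label{lem:cut}
We have
$$
[\Q(\xi):\Q]\,h(\xi)\le e\,\kappa\delta\log 3.
$$
If a trinomial occurs, then the factor $e$ may be replaced by $e-\frac12$.
\end{lemma}

\begin{proof}
If $e=0$ then $h(\xi)=0$. Let $e\ge1$ and put $X_0=T$. Suppose that $1\le j\le e$ and that $X_{j-1}\subseteq T$ is irreducible of dimension $e-j+1$ and contains $\xi$. Since $\xi$ is isolated, some additive equation $L_j$ does not vanish identically on $X_{j-1}$. Let $X_j$ be a component through $\xi$ of $X_{j-1}\cap\{L_j=0\}$. It has dimension $e-j$, and so $X_e=\{\xi\}$.

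Let $Z_j$ be the union of the conjugates of the closure of $X_j$ in $\PP^r$. It is a component of the effective cycle $Z_{j-1}\cdot\operatorname{div}L_j$. Hence $\deg Z_j\le\deg Z_0=\kappa\delta$, and Theorem \ref{thm:height}(ii) gives
$$
\hat h(Z_j)\le\hat h(Z_{j-1})+\kappa\delta\log 3.
$$
As $\hat h(Z_0)=0$ and $\hat h(Z_e)=[\Q(\xi):\Q]\,h(\xi)$, the first claim follows.

If a trinomial occurs, we take the corresponding form as $L_1$. On the compact part of each conjugate of $T$, the mean of $|L_1|^2$ is $3$. By Theorem \ref{thm:height}(iii) and the concavity of the logarithm, $\hat h(Z_1)\le\frac12\kappa\delta\log3$.
\end{proof}

Our target is $\log M(\xi_i)\le 2^{e-1}\kappa\delta\log 2$. Lemma \ref{lem:cut} reaches it when $e\ge 3$ and a trinomial occurs. The next two subsections treat the other cases, one coordinate at a time.

\subsection{The case of binomials}

\begin{lemma}\label{lem:binomial}
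If no trinomial occurs, then $\log M(\xi_i)\le e\,\kappa\delta\log 2$ for every $i$.
\end{lemma}

\begin{proof}
We may assume that $e\ge1$. Each binomial equation has the form $t^b=c$, where $b\in A-A$, $c\in K^*$ and $h(c)\le\log2$. The vectors $b$ span $\R^e$, since otherwise the set of common zeros would be invariant under a torus of positive dimension. Choose $e$ of the equations, $t^{b_j}=c_j$, with
$$
D=|\det(b_1,\ldots,b_e)|\ne0.
$$
They have exactly $D$ common solutions, so $[\Q(\xi):\Q]=[K(\tau):\Q]\le\kappa D$.

By Cramer's rule and \eqref{eq:det}, we have $Da_i=\sum_jk_jb_j$ with integers $|k_j|\le\delta$. Thus $\xi_i^D=\zeta_i^D\prod_jc_j^{k_j}$, and
$$
\log M(\xi_i)\le\kappa D\,h(\xi_i)\le e\,\kappa\delta\log2. \qedhere
$$
\end{proof}

\subsection{Dimensions one and two}

In dimension two we eliminate one parameter with a Sylvester determinant. The next lemma ensures that this determinant is not zero.

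\begin{lemma}\label{lem:coprime}
Let $e=2$ and let $f_1$ be a trinomial of the system. There is a trinomial or binomial $f_2$ of the system which has no common factor with $f_1$ in $\C[t_1^{\pm1},t_2^{\pm1}]$.
\end{lemma}

\begin{proof}
Let $X$ be a component through $\tau$ of the curve $f_1=0$. Since $\tau$ is isolated, we can choose $f_2$ which does not vanish identically on $X$.

Suppose first that the exponents of $f_1$ are not collinear. Then $f_1=0$ can be written as $\alpha t^b+\beta t^{b'}=1$, with $q=|\det(b,b')|\neq0$. The adjugate matrix, followed by a translation, gives a surjective map $(y,z)\mapsto t$ of $(\C^*)^2$ under which $\alpha t^b=y^q$ and $\beta t^{b'}=z^q$. The curve $f_1=0$ is thus the image of the irreducible curve $y^q+z^q=1$. It therefore equals $X$, and there is no common factor.

Suppose now that the exponents of $f_1$ lie on a line with primitive direction $b$. Then every component of $f_1=0$ has the form $t^b=c$. Assume that $f_2$ vanishes on one of them, and group the terms of $f_2$ by the class of the exponent modulo $\Z b$. Each group vanishes on that component, so each group has at least two terms. As $f_2$ has at most three terms, there is only one group. Hence $f_2$ is a monomial times a Laurent polynomial in $t^b$. Since $f_2(\tau)=0$, it vanishes on $X$, contrary to its choice.
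\end{proof}

\begin{lemma}\label{lem:low}
Suppose that a trinomial occurs. For every $i$,
$$
\log M(\xi_i)\le
\begin{cases}
\kappa\delta\log\sqrt3&\text{if } e=1,\\
\kappa\delta\log\sqrt{15}&\text{if } e=2.
\end{cases}
$$
\end{lemma}

\begin{proof}
If $a_i=0$ then $M(\xi_i)=1$. Otherwise, after a change of basis in $\Z^e$, we have $\xi_i=\zeta_i\tau_1^g$ with $g\ge1$. Let $R\ne 0$ be a Laurent polynomial in $t_1$, with algebraic integers of $K$ as coefficients, which vanishes at $\tau_1$. Since $\xi_i\in K(\tau_1)$, Lemma \ref{lem:norm} gives
\begin{equation}\label{eq:viaR}
\log M(\xi_i)\le g\,[K(\tau_1):\Q]\,h(\tau_1)\le g\sum_{\sigma:K\to\C}m(R^\sigma).
\end{equation}

If $e=1$, we take the trinomial as $R$. Then $m(R^\sigma)\le\log\sqrt3$ by the concavity of the logarithm, and $g\le\delta$ by \eqref{eq:det}. This proves the first case.

Let $e=2$, and let $f_1,f_2$ be as in Lemma \ref{lem:coprime}. Multiply each $f_j$ by a power of $t_2$ so that it becomes a polynomial in $t_2$ with nonzero constant term, of degree $d_j$ say. The number $d_j$ is the second coordinate of a vector in $A-A$, and $a_i=(g,0)$. By \eqref{eq:det},
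\begin{equation}\label{eq:width}
gd_1\le\delta,\qquad gd_2\le\delta.
\end{equation}
We have $d_1+d_2\ge1$, since otherwise $t_1-\tau_1$ would be a common factor. Let $R$ be the Sylvester determinant of $f_1$ and $f_2$ with respect to $t_2$. Then $R\ne0$ and $R(\tau_1)=0$.

Fix an embedding $\sigma$, and let $\nu_j(t_1)$ be the Euclidean norm of the vector of coefficients of $f_j^\sigma$ as a polynomial in $t_2$. Hadamard's inequality gives
$$
|R^\sigma(t_1)|\le\nu_1(t_1)^{d_2}\,\nu_2(t_1)^{d_1}.
$$
On the unit circle, the mean of $\nu_1^2$ is $3$ and the mean of $\nu_2^2$ is at most $5$. Therefore
$$
m(R^\sigma)\le d_2\log\sqrt3+d_1\log\sqrt5.
$$
The second case now follows from \eqref{eq:viaR} and \eqref{eq:width}.
\end{proof}

\section{Real solutions}\label{sec:real}

A real solution set may consist of small ovals, so we cannot assign convenient values to its free parameters. We use critical points of a perturbed problem instead, as in \cite{GV,JPT}, but we do so on the torus.

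In this section $e\ge1$, and $A\subset\Z^e$ is a finite set which contains $0$ and generates $\Z^e$. We put
$$
\delta=\delta(A),\qquad \Lambda=(2e+1)2^e\delta,\qquad B=(e+1)^2|A|^2\delta.
$$

\begin{lemma}\label{lem:disc}
Let $0\le k\le e$. There is a nonzero integer polynomial $\Delta_k$ in the coefficients of $k+1$ Laurent polynomials $g_0,\ldots,g_k$ supported in $A$, with
$$
\deg\Delta_k\le\Lambda\qquad\text{and}\qquad\|\Delta_k\|_1\le B^\Lambda,
$$
which vanishes whenever the $g_j$ have a common zero in $(\C^*)^e$ at which their gradients form a minimal linearly dependent family.
\end{lemma}

\begin{proof}
For $k=e$ we take the resultant of $g_0,\ldots,g_e$. Here all $D_i=\delta$, and Theorem \ref{thm:sombra} and \eqref{eq:reslength} give the bounds.

Let $k<e$. Choose linearly independent $b_1,\ldots,b_e\in A$, and let $w_l(a)$ be the determinant obtained from $\det(b_1,\ldots,b_e)$ on replacing $b_l$ by $a$. The $w_l$ are independent integer linear forms, and $|w_l|\le\delta$ on $A$ by \eqref{eq:det}. Define derivations by $\theta_l t^a=w_l(a)t^a$. They form a basis of the invariant vector fields of the torus. Under the condition in the statement, the system
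\begin{equation}\label{eq:lagrange}
g_0=\cdots=g_k=0,\qquad \sum_{j=0}^k\lambda_j\theta_lg_j=0\quad(1\le l\le e),
\end{equation}
with $\lambda_0=1$, has a solution $(t,\lambda_1,\ldots,\lambda_k)\in(\C^*)^{e+k}$.

The first $k+1$ equations are supported in $A\times\{0\}$. The last $e$ are supported in the product of $A$ with the vertex set of the standard $k$--simplex. Omitting an equation of the first or of the second kind leaves mixed volume $\binom ek\delta$ or $\binom{e-1}k\delta$, respectively. These numbers are positive, and their sum over all the equations is at most $\Lambda$. Let $\Delta_k$ be the resultant for these supports, evaluated at \eqref{eq:lagrange}. Each support has at most $(e+1)|A|$ points, and each variable of the resultant is replaced by a coefficient of some $g_j$ times an integer of absolute value at most $\delta$. The bounds on $\Delta_k$ follow from Theorem \ref{thm:sombra} and \eqref{eq:reslength}.

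It remains to see that $\Delta_k\ne0$. Let $X$ be the closure of $\{(t^a)_{a\in A}\}$ in $\PP^{|A|-1}$, and regard the $g_j$ and the $\theta_lg_j$ as linear forms. Having a solution in the projective variety $X\times\PP^k$ is a closed condition. Hence \eqref{eq:lagrange} has such a solution $(x,\lambda)$ whenever $\Delta_k$ vanishes. The fields $\theta_l$ span the tangent space of the torus orbit $O$ of $x$. Thus the restrictions of the $g_j$ to $O$ have dependent differentials at a common zero. There are finitely many orbits in $X$, and by Bertini's theorem this happens on none of them for generic $g_0,\ldots,g_k$.
\end{proof}

\begin{lemma}\label{lem:extreme}
Let $\Omega\subseteq\R_{>0}^e$ be the set of common zeros of finitely many Laurent polynomials supported in $A$, with integer coefficients of absolute value at most $3$. Let $\varphi=\pm t^a$ with $a\in A\setminus\{0\}$. Let $U\subset\R_{>0}^e$ be a compact set which meets $\Omega$, and suppose that the minimum $v$ of $\varphi$ on $U\cap\Omega$ is attained only at interior points of $U$. Then
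$$
\bigl|\log|v|\bigr|\le\Lambda\log(4B).
$$
\end{lemma}

\begin{proof}
Let $f_1,\ldots,f_s$ be the given polynomials together with their negatives, so that $\Omega=\{f_1\le0,\ldots,f_s\le0\}$. With parameters $z$ and $\eta=(\eta_{jb})$, put
$$
g_0=\varphi-z-\sum_{b\in A}\eta_{0b}t^b,\qquad g_j=f_j-\sum_{b\in A}\eta_{jb}t^b\quad(1\le j\le s).
$$
Fix positive numbers $\gamma_{jb}$ which are linearly independent over $\Q$, and let $\eta_{jb}(\varepsilon)=\varepsilon^{\gamma_{jb}}$ for $\varepsilon>0$.

For $\eta=\eta(\varepsilon)$, the compact set $U\cap\{g_1\le0,\ldots,g_s\le0\}$ contains $U\cap\Omega$. Let $v_\varepsilon$ be the minimum of $\varphi-\sum_b\eta_{0b}t^b$ on this set, attained at $t_\varepsilon$. As $\varepsilon\to0$, every accumulation point of $t_\varepsilon$ lies in $U\cap\Omega$ and minimizes $\varphi$ there. Hence $v_\varepsilon\to v$, and $t_\varepsilon$ is interior to $U$ for small $\varepsilon$.

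Take $z=v_\varepsilon$ and consider those $g_j$ which vanish at $t_\varepsilon$. They include $g_0$. Their gradients at $t_\varepsilon$ are linearly dependent, for otherwise we could decrease $g_0$ while keeping the others at zero. Choose a minimal dependent subfamily, with $k+1\le e+1$ members. Along some sequence $\varepsilon\to0$ this subfamily is always the same.

Let $Q(\eta,z)$ be the result of substituting the coefficients of this subfamily into $\Delta_k$. For fixed $z$ these coefficients take arbitrary values as $\eta$ varies, so $Q\ne0$. Each coefficient is an integer polynomial in $\eta,z$ with $\|\cdot\|_1\le4$. By Lemma \ref{lem:disc},
$$
\|Q\|_1\le(4B)^\Lambda,\qquad Q(\eta(\varepsilon),v_\varepsilon)=0
$$
along the sequence. Write $Q=\sum_\nu q_\nu(z)\eta^\nu$. Among the $\nu$ with $q_\nu\ne0$, exactly one minimizes $\langle\gamma,\nu\rangle$. Dividing by $\varepsilon^{\langle\gamma,\nu\rangle}$ for this $\nu$ and letting $\varepsilon\to0$, we get $q_\nu(v)=0$. Since $v\ne0$ and $q_\nu$ is a nonzero integer polynomial, both $|v|$ and $|v|^{-1}$ are at most $\|q_\nu\|_1\le(4B)^\Lambda$.
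\end{proof}

\section{Proof of main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:isolated}]
Zero coordinates have Mahler measure $1$. For the others we claim, in the notation of Section \ref{sec:isolated}, that
\begin{equation}\label{eq:target}
\log M(\xi_i)\le2^{e-1}\kappa\delta\log2.
\end{equation}
If no trinomial occurs, this follows from Lemma \ref{lem:binomial} and $e\le2^{e-1}$. If a trinomial occurs and $e\le2$, it follows from Lemma \ref{lem:low}, since $\sqrt3<2$ and $\sqrt{15}<4$. If a trinomial occurs and $e\ge3$, it follows from \eqref{eq:Mh}, Lemma \ref{lem:cut} and the inequality
$$
3^{2e-1}<2^{2^e}.
$$
This inequality reads $243<256$ for $e=3$, and it extends to larger $e$ by induction.

All fixed unknowns of $S$ are fixed at $1$. Lemma \ref{lem:torus}(iii) therefore gives $\kappa\delta\le2^{N-e}$, and \eqref{eq:target} proves the theorem.
\end{proof}

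\begin{proof}[Proof of Theorem \ref{thm:main}]
The solution set is closed, so a solution $y$ of least norm exists. By \eqref{eq:lb}, it suffices to bound its coordinates. If $S$ has no equation $x_i=1$, then $y=0$. We may thus assume that $S$ contains $x_1=1$. If the solution set is finite, then Theorem \ref{thm:isolated} applies with $N\le n-1$.

Suppose that the solution set is infinite. Some coordinate takes infinitely many values on it. By Chevalley's theorem it takes all but finitely many complex values, and in particular some root of unity $\omega$. We add the equation which fixes this coordinate at $\omega$, and we repeat as long as the solution set is infinite. Each step fixes a new unknown. We end with an extended system which has an isolated solution $\xi$ and in which $N\le n-2$.

We have $[\Q(\xi):\Q]\ge\kappa$ by Lemma \ref{lem:torus}(i). Lemmas \ref{lem:cut} and \ref{lem:torus}(ii) now give
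$$
h(\xi)\le e\,\delta\log3\le e\,2^{n-2-e}\log3\le2^{n-3}\log3.
$$
Put $q=2^{n-3}$. By \eqref{eq:conj}, some conjugate $\xi'$ of $\xi$ has all its coordinates bounded by $3^q$. It is a solution of $S$, because $S$ has rational coefficients. Its first coordinate is $1$, and another of its coordinates is a root of unity. Comparing the norms of $y$ and $\xi'$, and using $y_1=1$, we obtain
$$
|y_i|^2\le1+(n-2)9^q\qquad(2\le i\le n).
$$
For $n=2$ the right-hand side is $1$. For $n\ge3$ it is at most $1+q\,9^q\le16^q$. In both cases $|y_i|\le4^q=2^{2^{n-2}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
The lower bound is \eqref{eq:lb}. Let $S\subseteq E_n$ have a real solution $\xi$. As before, we may assume that $S$ contains $x_1=1$, and we discard the unknowns which vanish at $\xi$ after setting them to zero. Let $s_1,\ldots,s_r$ be the signs of the remaining coordinates. Let $W$ be the set of $y\in\R_{>0}^r$ for which $(s_1y_1,\ldots,s_ry_r)$ is a solution. Every $y\in W$ itself satisfies the multiplicative equations and the equations $x_i=1$ of the system.

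The function $\max_i|\log y_i|$ attains its minimum $\rho$ on $W$. We have to show that $\rho\le4n^22^n\log2$, and we may assume that $\rho>0$. Among the minimizers, choose $y^*$ for which the set
$$
I=\{i:\ |\log y_i^*|=\rho\}
$$
is as large as possible. For $i\in I$, let $\epsilon_i$ be the sign of $\log y_i^*$.

To the multiplicative equations and the equations $x_i=1$ we add the relations $y_i^{\epsilon_i}=y_j^{\epsilon_j}$ for $i,j\in I$. Each of them has the form $y_i=y_j$ or $y_iy_j=1$. We apply Lemma \ref{lem:torus} to the component through $(1,\ldots,1)$. By its proof, the positive solutions of all these equations are exactly the points $y=(t^{a_1},\ldots,t^{a_r})$ with $t\in\R_{>0}^e$. Since $y_1=1$ and $\rho>0$, we have
$$
1\le e\le n-1,\qquad |A|\le n,\qquad \delta\le2^{n-1-e}.
$$
Let $\Omega$ be the set of those $t$ for which $y\in W$. It is defined by the additive equations, and so it has the form required in Lemma \ref{lem:extreme}.

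Fix $i\in I$. Let $C$ be the set of $t\in\Omega$ for which $y$ is a minimizer and $\epsilon_i\log y_i=\rho$. This set is compact and nonempty. By the maximality of $I$, we have $|\log y_j|<\rho$ on $C$ for every $j\notin I$. Hence $C$ has a compact neighbourhood $U$ in $\R_{>0}^e$ on which
$$
\max_j|\log y_j|=\epsilon_i\log y_i.
$$
The minimum $v$ of $\varphi=\epsilon_it^{a_i}$ on $U\cap\Omega$ is then attained exactly on $C$, and $\bigl|\log|v|\bigr|=\rho$. Finally,
$$
\Lambda\le(2n-1)2^{n-1}\le n2^n,\qquad 4B\le n^42^{n+1}\le2^{4n}.
$$
Lemma \ref{lem:extreme} gives $\rho\le4n^22^n\log2$, as required.
\end{proof}

\section{Final Remarks}\label{sec:final}

The proof of Theorem \ref{thm:isolated} says something about systems which are close to extremal. If a trinomial occurs, then the exponent $2^{N-1}$ can be multiplied by
$$
\max\left\{\frac{\log\sqrt3}{\log2},\ \frac{\log\sqrt{15}}{\log4},\ \frac{\log243}{\log256}\right\}<0.991.
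$$
Above this threshold every additive equation is trivial or a binomial on $T$, as in the chains of Section \ref{sec:lb}.

The exact real case of Conjecture \ref{conj:main} remains open. Part of the loss in Theorem \ref{thm:real} has a clear origin. The derivations in \eqref{eq:lagrange} turn exponents, which may be as large as $2^{n-2}$, into coefficients. The critical value $D^D/(D+1)^{D+1}$ of $t^D(1-t)$ shows that the resulting growth of the height does occur, although this number itself is only of order $1/D$. A proof of the exact bound would seem to require control of the size of a critical value which does not pass through its height.

Tyszka also conjectured that a maximal consistent subset of $E_n$ has finitely many complex solutions, and that all its solutions are bounded by $2^{2^{n-2}}$ \cite[Conjectures 5b and 5a]{T2}. He observed that the first statement, together with Conjecture 5c, implies the second. Since a bounded complex affine variety is finite, Theorem \ref{thm:isolated} makes the two statements equivalent. We do not know whether they hold.

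\end{document}
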